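\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Irrational quadratic forms in prime variables]{Irrational quadratic forms in eight prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x_1,\ldots,x_s)$ be a nonsingular irrational quadratic form with $s\ge 8$, and suppose that certain $4\times4$ minors of its matrix do not vanish. We obtain an asymptotic formula for the number of prime solutions to $|f(p_1,\ldots,p_s)-\xi|<\eta$. As a consequence, the conjectures of Oppenheim and of Davenport and Lewis hold for such forms with all variables prime.
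\end{abstract}

\maketitle

\section{Introduction}

A real quadratic form is called irrational if it is not a multiple of a form with integer coefficients. The Oppenheim conjecture, proved by Margulis \cite{Mar}, asserts that the inequality
\begin{align}\label{ineq}|f(x_1,\ldots,x_s)-\xi|<\eta\end{align}
has an integer solution for all $\xi\in\R$ and $\eta>0$, whenever $f$ is nonsingular, indefinite and irrational with $s\ge3$. For $s\ge5$, Eskin, Margulis and Mozes \cite{EMM} showed that the number of solutions in a large ball is asymptotic to the corresponding volume. For positive definite irrational forms, the conjecture of Davenport and Lewis predicts that the gaps between consecutive values tend to zero. It was established by Bentkus and G\"otze \cite{BG} for $s\ge9$ and by G\"otze \cite{Got} for $s\ge5$.

Much less is known when the variables are prime. Schwarz \cite{Sch} and Vaughan \cite{Vau} treated diagonal forms in five prime variables by the method of Davenport and Heilbronn \cite{DH}. Work on non-diagonal forms has centred on the equation
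\begin{align}\label{equation}f(p_1,\ldots,p_s)=N,\end{align}
where $f$ has integer coefficients. Liu \cite{Liu} obtained an asymptotic formula for generic forms with $s\ge10$, and Zhao \cite{Zhao} did so for all forms of rank at least nine. Green \cite{Green} reached generic forms in eight variables by means of the Weil representation. Further classes of integral forms, in eight and in seven variables, are treated in the recent preprints \cite{Kow,Seven}.

Here we solve \eqref{ineq} in eight primes. Write $f(\bx)=\bx^TM\bx$, where $M=(a_{i,j})$ is a real symmetric $s\times s$ matrix, and let $M[U,V]$ be the submatrix with rows in $U$ and columns in $V$. We say that $f$ satisfies the \emph{rank condition} if for every $1\le i\le s$ there are subsets $I,J,Z$ of $\{1,\ldots,s\}$ with
$$i\in J\subset I,\qquad I\cap Z=\emptyset,\qquad |I|=5,\qquad |J|=|Z|=3,$$
such that
\begin{align}\label{rank}\det M\big[Z\cup\{j\},\,I\setminus\{j\}\big]\neq0\ \ \textrm{ for all }\ j\in J.\end{align}
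In particular, the rank condition holds if $s\ge8$ and every $4\times4$ submatrix of $M$ avoiding the diagonal is invertible.

We consider
\begin{align*}\nu_f(X;\xi,\eta)=\sum_{\substack{p_1,\ldots,p_s\le X\\ |f(p_1,\ldots,p_s)-\xi|<\eta}}(\log p_1)\cdots(\log p_s),\end{align*}
and compare it with the volume $V_f(X;\xi,\eta)$ of the set of $\bx\in[0,X]^s$ satisfying \eqref{ineq}. Let $|M|=\max|a_{i,j}|$, and let $H=H_f(X)$ be the least value of $|M_0|$ over nonzero integer matrices $M_0$ with
\begin{align}\label{defH}\Big|\frac{M_0}{|M_0|}-\frac{M}{|M|}\Big|\le\frac1X.\end{align}
If $f$ is irrational, then $H\to\infty$ as $X\to\infty$. Our main theorem reads as follows.

\begin{theorem}\label{theorem1}Let $f(x_1,\ldots,x_s)$ be a nonsingular real quadratic form with $s\ge8$ which satisfies the rank condition. Let $A>0$. Then, uniformly for $\xi\in\R$ and $0<\eta\le1$, we have
\begin{align*}\nu_f(X;\xi,\eta)=V_f(X;\xi,\eta)+O_{f,A}\Big(X^{s-2}\big(H^{-\frac1{24}}+(\log X)^{-A}\big)\Big).\end{align*}
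In particular, the error term is $o(X^{s-2})$ whenever $f$ is irrational.
\end{theorem}

\begin{corollary}\label{corollary1}Let $f$ be as in Theorem \ref{theorem1}, and suppose that $f$ is irrational.

{\rm (i)} The values $f(p_1,\ldots,p_s)$ are dense in $\R$ if and only if $f$ has a real zero with positive coordinates.

{\rm (ii)} If $f$ is positive definite, then the gaps between consecutive values $f(p_1,\ldots,p_s)$ tend to zero.
\end{corollary}

For example, all minors of a Cauchy matrix are nonzero, so part (ii) applies to
$$f_0(\bx)=\sum_{1\le i,j\le8}\frac{x_ix_j}{\sqrt i+\sqrt j},$$
and part (i) applies to $f_0(\bx)-\pi x_1^2$. No Diophantine hypothesis is needed in Corollary \ref{corollary1}. If the ratio of two entries of $M$ is an algebraic irrational, then Liouville's inequality gives $H\gg X^c$ for some $c>0$, and $\eta$ may be as small as any fixed power of $1/\log X$. We do not treat forms which fail the rank condition, and the implied constant in Theorem \ref{theorem1} is ineffective.

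The proof combines the Davenport--Heilbronn method with the geometry of numbers and the quadratic uniformity of the primes. For sequences $\lambda_1,\ldots,\lambda_s$ supported on $[1,X]$, put
\begin{align}\label{defS}S(\alpha)=S(\alpha;\lambda_1,\ldots,\lambda_s)=\sum_{\bx}\lambda_1(x_1)\cdots\lambda_s(x_s)e\big(\alpha f(\bx)\big).\end{align}
For a real $d\times d$ matrix $B$, put
\begin{align}\label{defN}N_B(\alpha)=\big|\{\bh\in\Z^d:\ |\bh|\le2X,\ \|\alpha B\bh\|\le1/X\}\big|.\end{align}
Our first ingredient is a mean value estimate for this counting function.

\begin{proposition}\label{proplattice}Let $B$ be an invertible real $d\times d$ matrix, and let $T\ge1$. Then we have
\begin{align*}\int_{-T}^TN_B(\alpha)^{\frac2d}\,d\alpha\ll_B T^5(\log X)^{6d^2+5}.\end{align*}
\end{proposition}

Buterus, G\"otze, Hille and Margulis \cite{BGHM} estimated such moments for exponents greater than $2/d$, by developing the system of inequalities of \cite{EMM}. At the exponent $2/d$ their estimates lose a factor $X^\varepsilon$, which we cannot afford. We use the same system of inequalities, together with the fact that the relevant powers of covolumes are superharmonic.

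Let us explain why eight variables require a further idea. Suppose that
\begin{align}\label{normal}\sum_x|\lambda_i(x)|^2\le X\ \ \textrm{ for }\ 1\le i\le s.\end{align}
If $B$ is a $d\times d$ submatrix of $2M$ avoiding the diagonal, then Cauchy's inequality, applied as in Liu \cite{Liu}, gives $S(\alpha)\ll X^{s-d/2}(\log X)^{d/2}N_B(\alpha)^{1/2}$. When $s=8$ we have $d\le4$, and this bound is never smaller than the expected main term $X^6$. For the equation \eqref{equation}, Green \cite{Green} found an additional saving by averaging over the fractions $\alpha=a/q$ with a fixed denominator, working in a symplectic group over $\Z/q\Z$. No such modulus is available for an irrational form.

We find the saving in the sequences $\lambda_i$ instead. The Gowers $U^3$ norm of a sequence $\lambda$ supported on $[1,X]$ may be defined, up to a bounded normalizing factor, by
\begin{align}\label{defU3}\|\lambda\|_{U^3}^8=\frac1{X^4}\sum_{h}\int_0^1\Big|\sum_x\lambda(x+h)\overline{\lambda(x)}e(\theta x)\Big|^4d\theta.\end{align}
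By differencing five variables rather than four, we retain this norm at no extra cost.

\begin{proposition}\label{propmean}Suppose that $f$ satisfies the rank condition and that \eqref{normal} holds. Let $T\ge1$. Then we have
\begin{align*}\int_{-T}^T|S(\alpha)|\,d\alpha\ll_f T^5X^{s-2}(\log X)^{103}\min_{1\le i\le s}\|\lambda_i\|_{U^3}^{\frac23}.\end{align*}
\end{proposition}

A theorem of Leng \cite{Leng} approximates the von Mangoldt function by a sieve model in the $U^3$ norm, with a saving of any power of $\log X$. Proposition \ref{propmean} therefore allows us to replace the primes by this model, for which the full rank of $M$ can be exploited.

\vskip3mm

Section 2 collects some elementary lemmas. Propositions \ref{proplattice} and \ref{propmean} are proved in Sections 3 and 4. In Section 5 we study the sieve model on the major and minor arcs, and in Section 6 we deduce Theorem \ref{theorem1} and its corollary.

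\vskip3mm

Throughout, $X$ is a large integer, $p$ is a prime and $e(t)=e^{2\pi\ii t}$. Implied constants may depend on $f$, $B$, $A$ and $\varepsilon$. Vectors are columns. For a vector or a matrix, $|\cdot|$ is the largest modulus of an entry, and for a real vector $\|\cdot\|$ is the largest distance from an entry to the nearest integer. The denominator of a rational matrix $R$ is the least positive integer $q$ for which $qR$ is integral. We write $\phi$ for Euler's function and $\tau$ for the divisor function, and we fix
\begin{align}\label{defLP}L=\exp\big((\log X)^{2/3}\big),\qquad P=L^{2s^2}.\end{align}

\section{Preparations}

Divide $\R/\Z$ into $X$ arcs of length $1/X$, and accordingly divide $(\R/\Z)^d$ into $X^d$ cubes, which we call cells. By subtracting one solution from the others, we see that
\begin{align}\label{cell}\big|\{\bh\in\Z^d:\ |\bh|\le X,\ \alpha B\bh+\boldsymbol\theta\in\mathcal C\}\big|\le N_B(\alpha)\end{align}
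for every cell $\mathcal C$ and every $\boldsymbol\theta\in\R^d$.

\begin{lemma}\label{lemmaweyl}Uniformly for $\boldsymbol\theta\in\R^s$, we have
\begin{align*}\sum_{1\le x_1,\ldots,x_s\le X}e\big(\alpha f(\bx)+\boldsymbol\theta\cdot\bx\big)\ll(X\log X)^{\frac s2}N_{2M}(\alpha)^{\frac12}.\end{align*}
\end{lemma}
\begin{proof}By differencing, the square of the modulus of the sum is at most
$$\sum_{|\bh|<X}\prod_{j=1}^s\min\big(X,\|2\alpha(M\bh)_j\|^{-1}\big).$$
We sort $\bh$ according to the cell containing $2\alpha M\bh$ and apply \eqref{cell}.
\end{proof}

\begin{lemma}\label{lemmaapprox}Suppose that $N_{2M}(\alpha)>X^s/L$. Then there is a symmetric rational matrix $R$ of denominator at most $P$ such that $|\alpha M-R|\le P/X^2$.
\end{lemma}
\begin{proof}Fix $i\le j$ and put $\theta=2\alpha a_{i,j}$. Among the vectors counted by $N_{2M}(\alpha)$, there are $\gg X/L$ which agree outside the $j$th coordinate. Hence there is a set $\mathcal H$ of $\gg X/L$ integers in $[-2X,2X]$ such that $\|\theta(h-h')\|\le2/X$ for all $h,h'\in\mathcal H$.

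Two elements of $\mathcal H$ differ by an integer $r$ with $1\le r\ll L$. Thus $\theta r=n+\beta$ with $n\in\Z$ and $|\beta|\le2/X$. Some residue class modulo $r$ contains $\gg X/L^2$ elements of $\mathcal H$ within an interval of length $X/10$. The least and the greatest of these differ by $kr$, where $X/L^2\ll k\le X/10$. Now $\|k\beta\|\le2/X$ and $|k\beta|\le1/5$, so $|k\beta|\le2/X$. It follows that
$$\alpha a_{i,j}-\frac n{2r}\ll\frac{L^2}{X^2}.$$
We take $n/(2r)$ as the entry of $R$ in the positions $(i,j)$ and $(j,i)$. The denominator of $R$ is then $O(L^{s(s+1)/2})$.
\end{proof}

For a sequence $\lambda$ supported on $[1,X]$, we write
\begin{align}\label{defa}a_\lambda(h,\theta)=\frac1X\Big|\sum_x\lambda(x+h)\overline{\lambda(x)}e(\theta x)\Big|.\end{align}

\begin{lemma}\label{lemmacube}Suppose that $\sum_x|\lambda(x)|^2\le X$. Then $a_\lambda(h,\theta)\le1$ and $\|\lambda\|_{U^3}\le1$. Moreover, with $\mathcal C$ running over the cells of $\R/\Z$, we have
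\begin{align*}\sum_h\sum_{\mathcal C}\sup_{\theta\in\mathcal C}a_\lambda(h,\theta)^3\ll X\|\lambda\|_{U^3}^4.\end{align*}
\end{lemma}
\begin{proof}Cauchy's inequality gives $a_\lambda\le1$. By Parseval's identity and \eqref{defU3},
$$\sum_h\int_0^1a_\lambda(h,\theta)^2d\theta\le1,\qquad\sum_h\int_0^1a_\lambda(h,\theta)^4d\theta=\|\lambda\|_{U^3}^8.$$
Hence $\|\lambda\|_{U^3}\le1$, and another application of Cauchy's inequality yields
\begin{align}\label{third}\sum_h\int_0^1a_\lambda(h,\theta)^3d\theta\le\|\lambda\|_{U^3}^4.\end{align}
If $F$ is a trigonometric polynomial of degree at most $X$, then
$$\sum_{\mathcal C}\sup_{\mathcal C}|F|^3\le X\int_0^1|F|^3+3\int_0^1|F|^2|F'|\ll X\int_0^1|F|^3,$$
by H\"older's inequality and Bernstein's inequality $\|F'\|_{L^3}\le2\pi X\|F\|_{L^3}$. We apply this for each $h$ and use \eqref{third}.
\end{proof}

By homogeneity, Lemma \ref{lemmacube} shows that every $\lambda$ supported on $[1,X]$ satisfies
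\begin{align}\label{U3L2}\|\lambda\|_{U^3}^2\le\frac1X\sum_x|\lambda(x)|^2.\end{align}

For a real symmetric $s\times s$ matrix $\Gamma$, we define
$$\mathcal K(\Gamma)=\int_{[0,1]^s}e(\bx^T\Gamma\bx)\,d\bx.$$

\begin{lemma}\label{lemmaint}Suppose that $M$ is nonsingular. Then $\mathcal K(\gamma M)\ll(1+|\gamma|)^{-2}$ for $\gamma\in\R$. Moreover, uniformly in $\Gamma$, we have
$$\int_{-\infty}^{\infty}|\mathcal K(\gamma M+\Gamma)|\,d\gamma\ll1.$$
\end{lemma}
\begin{proof}Let $E$ be the identity matrix, let $\gamma_1,\ldots,\gamma_s$ be the eigenvalues of $\Gamma$, and put
$$\Theta=|\det(\Gamma+\ii E)|=\prod_{j=1}^s(1+\gamma_j^2)^{1/2}.$$
Then $\Theta\ge\max(1,|\Gamma|)$. By differencing,
$$|\mathcal K(\Gamma)|^2\ll\int_{|\bh|\le1}\prod_{j=1}^s\min\big(1,|(\Gamma\bh)_j|^{-1}\big)\,d\bh.$$
The set of $\bh$ with $|\bh|\le1$ and $\Gamma\bh$ in a given unit cube has measure at most that of $\{\bh:|\bh|\le2,\ |\Gamma\bh|\le1\}$, which is $O(1/\Theta)$. Summing over the cubes, we obtain $|\mathcal K(\Gamma)|^2\ll\Theta^{-1}(\log2\Theta)^s$, and so
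\begin{align}\label{boundK}\mathcal K(\Gamma)\ll|\det(\Gamma+\ii E)|^{-\frac13}.\end{align}
This gives the first assertion, as $s\ge8$.

The polynomial $\det(\gamma M+\Gamma+\ii E)$ in $\gamma$ has degree $s$ and leading coefficient $\det M$. For real $\gamma$ its modulus is at least $1$, and also at least $|\det M|\min_k|\gamma-\zeta_k|^s$, where $\zeta_1,\ldots,\zeta_s$ are the real parts of its roots. The second assertion now follows from \eqref{boundK}.
\end{proof}

By Lemma \ref{lemmaint} and Fourier inversion, the distribution of $f$ on $[0,1]^s$ has a bounded continuous density $\mathfrak I_f$. For every integrable function $\kappa$, we have
\begin{align}\label{density}\int_{[0,X]^s}\kappa\big(f(\bx)-\xi\big)\,d\bx=X^{s-2}\int_{-\infty}^{\infty}\kappa(t)\,\mathfrak I_f\Big(\frac{\xi+t}{X^2}\Big)\,dt.\end{align}
The gradient of $f$ does not vanish on $(0,1)^s$, so the implicit function theorem gives
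\begin{align}\label{positive}\mathfrak I_f\big(f(\bx)\big)>0\ \ \textrm{ for all }\ \bx\in(0,1)^s.\end{align}

\section{Proof of Proposition \ref{proplattice}}

Consider the lattice
$$\mathcal L=\{(B\bh,\mathbf n):\ \bh,\mathbf n\in\Z^d\}\subset\R^{2d}.$$
For $z=\alpha+\ii y$ in the upper half-plane, we define a linear map of $\R^{2d}$ by
$$g_z(\mathbf u,\mathbf v)=\big(y^{1/2}\mathbf u,\ y^{-1/2}(\mathbf v-\alpha\mathbf u)\big).$$
In this section, $U$ denotes a subspace of $\R^{2d}$ spanned by vectors of $\mathcal L$. Let $\delta_U(z)$ be the covolume of $g_z(U\cap\mathcal L)$ in $g_zU$, with $\delta_{\{0\}}=1$. For $0\le k\le2d$, we put
$$\varphi_U(z)=\delta_U(z)^{-\frac2d},\qquad F_k(z)=\max_{\dim U=k}\varphi_U(z).$$
The maximum is attained because the exterior powers of a lattice are discrete.

Let $z=\alpha+\ii X^{-2}$. Each $\bh$ counted by $N_B(\alpha)$ gives a point of $g_z\mathcal L$ of length $O(1)$. The number of such points is $O(\prod_{\mu_j<1}\mu_j^{-1})$, where the $\mu_j$ are the successive minima of $g_z\mathcal L$. If $g_zU$ is spanned by vectors realizing the minima less than $1$, then $\delta_U(z)\le\prod_{\mu_j<1}\mu_j$. Therefore
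\begin{align}\label{NtoF}N_B(\alpha)^{\frac2d}\ll\max_kF_k(\alpha+\ii X^{-2}).\end{align}
We also need the standard inequality $\delta_{U\cap U'}\delta_{U+U'}\le\delta_U\delta_{U'}$ (see Lemma 5.6 in \cite{EMM}), in the form
\begin{align}\label{submodular}\varphi_U(z)\varphi_{U'}(z)\le\varphi_{U\cap U'}(z)\varphi_{U+U'}(z).\end{align}

\begin{lemma}\label{lemmasuper}Each function $\varphi_U$ is superharmonic on the upper half-plane.
\end{lemma}
\begin{proof}Let $E$ be the $d\times d$ identity matrix, and put
$$\sigma_1=\begin{pmatrix}E&0\\0&-E\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}0&E\\E&0\end{pmatrix}.$$
The map $g_z$ comes from an element of $\mathrm{SL}_2(\R)$ acting on $\R^2\otimes\R^d$, and covolumes are unchanged by the action of $\mathrm{SO}(2)$. Under the resulting identification of the hyperbolic plane with $\mathrm{SO}(2)\backslash\mathrm{SL}_2(\R)$, the curves $t\mapsto e^{t\sigma_1}g_z$ and $t\mapsto e^{t\sigma_2}g_z$ are orthogonal geodesics through $z$ of equal speed. Let $\psi_j(t)$ be the logarithm of the covolume of $e^{t\sigma_j}g_z(U\cap\mathcal L)$. The Laplacian of $\varphi_U$ at $z$ is then a positive multiple of
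\begin{align}\label{laplace}\frac2d\big(\psi_1'(0)^2+\psi_2'(0)^2\big)-\psi_1''(0)-\psi_2''(0).\end{align}

Let the columns of $Y$ be an orthonormal basis of $g_zU$, and let $\Pi=YY^T$ be the orthogonal projection onto this space. Since $\sigma_j^2$ is the identity,
\begin{align*}\psi_j(t)-\psi_j(0)&=\frac12\log\det\big(Y^Te^{2t\sigma_j}Y\big)\\
&=t\,\tr(\Pi\sigma_j)+t^2\big(\tr\Pi-\tr(\Pi\sigma_j\Pi\sigma_j)\big)+O(|t|^3).\end{align*}
In terms of the Hilbert--Schmidt norm $\|\cdot\|_2$, this says that
$$\psi_j'(0)=\tr(\Pi\sigma_j),\qquad\psi_j''(0)=\|\Pi\sigma_j-\sigma_j\Pi\|_2^2.$$
Write $\Pi=\left(\begin{smallmatrix}\Pi_1&C\\C^T&\Pi_2\end{smallmatrix}\right)$ in $d\times d$ blocks. Then
\begin{align*}\psi_1'(0)&=\tr(\Pi_1-\Pi_2),&\psi_1''(0)&=8\|C\|_2^2,\\
\psi_2'(0)&=2\tr C,&\psi_2''(0)&=2\|\Pi_1-\Pi_2\|_2^2+2\|C-C^T\|_2^2.\end{align*}
The square of the trace of a real $d\times d$ matrix is at most $d$ times the square of its Hilbert--Schmidt norm. Hence $\frac2d\psi_1'(0)^2\le\psi_2''(0)$ and $\frac2d\psi_2'(0)^2\le\psi_1''(0)$, so \eqref{laplace} is not positive.
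\end{proof}

Let $\mathcal P_y(t)=y/(\pi(t^2+y^2))$ be the Poisson kernel. As $\varphi_U$ is positive and superharmonic, the minimum principle on the half-plane $\mathrm{Im}\,z>y$ yields
\begin{align}\label{poisson}\int_{-\infty}^{\infty}\mathcal P_y(\alpha-\alpha')\varphi_U(\alpha+\ii y)\,d\alpha\le\varphi_U(\alpha'+2\ii y).\end{align}
Following \cite{EMM}, we combine the functions $F_k$ with weights having concave exponents. Put $\ell=\log X$ and
$$\Phi(z)=\sum_{k=0}^{2d}c_kF_k(z),\qquad c_k=\ell^{-6k(2d-k)}.$$

\begin{lemma}\label{lemmastep}For all $y>0$ and $T>0$, we have
\begin{align*}\int_{-T}^T\Phi(\alpha+\ii y)\,d\alpha\le\Big(1+O\Big(\frac1\ell\Big)\Big)\int_{-T-\ell y}^{T+\ell y}\Phi(\alpha+2\ii y)\,d\alpha.\end{align*}
\end{lemma}
\begin{proof}For $z=\alpha+\ii y$ and $z'=\alpha'+\ii y'$, the map $g_zg_{z'}^{-1}$ comes from the matrix
\begin{align}\label{distort}\begin{pmatrix}(y/y')^{1/2}&0\\(\alpha'-\alpha)(yy')^{-1/2}&(y'/y)^{1/2}\end{pmatrix}.\end{align}
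Suppose that $y'=2y$ and $|\alpha-\alpha'|\le\ell y$. Then this matrix and its inverse have norm $O(\ell)$. Hence there is a number $\omega\ll\ell^4$ such that
$$\omega^{-1}\varphi_U(z')\le\varphi_U(z)\le\omega\varphi_U(z')\ \ \textrm{ for all }\ U.$$

Fix $z'$, and choose $U_k$ with $F_k(z')=\varphi_{U_k}(z')$ and $\dim U_k=k$. If $F_k(z)\ne\varphi_{U_k}(z)$, then $F_k(z)=\varphi_U(z)$ for some $U\ne U_k$ of dimension $k$, and
$$F_k(z)\le\omega\varphi_U(z')\le\omega\varphi_{U_k}(z')\le\omega^2\varphi_{U_k}(z).$$
In this case \eqref{submodular} gives
$$F_k(z)^2\le\omega^2\varphi_U(z)\varphi_{U_k}(z)\le\omega^2F_{k-j}(z)F_{k+j}(z)$$
for some $j\ge1$. Since $c_k^2=\ell^{-12j^2}c_{k-j}c_{k+j}$, we obtain $c_kF_k(z)\le\omega\ell^{-6}\Phi(z)$. Thus, in either case,
$$c_kF_k(z)\le c_k\varphi_{U_k}(z)+O\big(\ell^{-2}\Phi(z)\big).$$
Summing over $k$, we find that $\Phi(z)\le(1+O(\ell^{-2}))\sum_kc_k\varphi_{U_k}(z)$. Now \eqref{poisson} shows that
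$$\int_{|\alpha-\alpha'|\le\ell y}\mathcal P_y(\alpha-\alpha')\Ph(\alpha+\ii y)\,d\alpha\le\big(1+O(\ell^{-2})\big)\Phi(\alpha'+2\ii y).$$
We integrate over $|\alpha'|\le T+\ell y$, and note that $\int_{|t|\le\ell y}\mathcal P_y(t)\,dt=1+O(1/\ell)$.
\end{proof}

\noindent{\it Proof of Proposition \ref{proplattice}}. Starting from $y=X^{-2}$, we apply Lemma \ref{lemmastep} repeatedly until we reach a height $y_0\in(1/2,1]$. This takes $O(\ell)$ steps, so
$$\int_{-T}^T\Phi(\alpha+\ii X^{-2})\,d\alpha\ll\int_{-T-\ell}^{T+\ell}\Phi(\alpha+\ii y_0)\,d\alpha.$$
By \eqref{distort} with $z'=\ii$, we have $\Phi(\alpha+\ii y_0)\ll(1+|\alpha|)^4$. The last integral is therefore $O(T^5\ell^5)$. Since $F_k\le\ell^{6d^2}\Phi$ for every $k$, the proposition follows from \eqref{NtoF}.\qed

\section{Mean value estimate: differencing five variables}

Proposition \ref{propmean} rests on the following pointwise bound.

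\begin{lemma}\label{lemmapoint}Suppose that \eqref{normal} holds. Let $J\subset I$ and $Z$ be sets of indices with $I\cap Z=\emptyset$, $|I|=5$ and $|J|=|Z|=3$. For $j\in J$, put $B_j=2M[Z\cup\{j\},I\setminus\{j\}]$. Then we have
\begin{align*}S(\alpha)\ll X^{s-2}(\log X)^{\frac32}\prod_{j\in J}N_{B_j}(\alpha)^{\frac16}\|\lambda_j\|_{U^3}^{\frac23}.\end{align*}
\end{lemma}
\begin{proof}Cauchy's inequality in the variables outside $I$ gives
$$|S(\alpha)|^2\le X^{s-5}\sum_{\substack{1\le x_l\le X\\(l\notin I)}}\bigg|\sum_{x_i\ (i\in I)}\Big(\prod_{i\in I}\lambda_i(x_i)\Big)e\big(\alpha f(\bx)\big)\bigg|^2.$$
In what follows, $\bh$ runs over the vectors in $\Z^s$ which are supported on $I$ and satisfy $|\bh|<X$. We expand the square and use
$$f(\bx+\bh)-f(\bx)=f(\bh)+2\sum_{l=1}^sx_l(M\bh)_l.$$
For fixed $\bh$, the sum over $\bx$ is a product of $s$ sums in one variable. The sum over $x_i$ has modulus $Xa_{\lambda_i}(h_i,2\alpha(M\bh)_i)$ when $i\in I$, and the other sums are geometric. We bound the factors with index outside $J\cup Z$ by $X$. This gives
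\begin{align}\label{afterdiff}|S(\alpha)|^2\le X^{2s-5}\sum_{\bh}\varrho(\bh)\prod_{j\in J}a_{\lambda_j}\big(h_j,2\alpha(M\bh)_j\big),\end{align}
where
$$\varrho(\bh)=\prod_{l\in Z}\min\Big(1,\frac1{X\|2\alpha(M\bh)_l\|}\Big).$$
By H\"older's inequality, the sum in \eqref{afterdiff} is at most $\prod_{j\in J}\Sigma_j^{1/3}$, where
$$\Sigma_j=\sum_{\bh}\varrho(\bh)\,a_{\lambda_j}\big(h_j,2\alpha(M\bh)_j\big)^3.$$

Fix $j\in J$ and the value of $h_j$, and let $\bh'\in\Z^4$ consist of the coordinates of $\bh$ indexed by $I\setminus\{j\}$. Then
$$\big(2\alpha(M\bh)_l\big)_{l\in Z\cup\{j\}}=\alpha B_j\bh'+\boldsymbol\theta,$$
with $\boldsymbol\theta$ independent of $\bh'$. By \eqref{cell}, this vector lies in a given cell of $(\R/\Z)^4$ for at most $N_{B_j}(\alpha)$ values of $\bh'$. When we sum over the cells, each of the three coordinates in $Z$ contributes a factor $O(\log X)$. Hence Lemma \ref{lemmacube} gives
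\begin{align*}\Sigma_j&\ll N_{B_j}(\alpha)(\log X)^3\sum_{h_j}\sum_{\mathcal C}\sup_{\theta\in\mathcal C}a_{\lambda_j}(h_j,\theta)^3\\
&\ll X(\log X)^3N_{B_j}(\alpha)\|\lambda_j\|_{U^3}^4.\end{align*}
The lemma follows on substituting this bound into \eqref{afterdiff}.
\end{proof}

\noindent{\it Proof of Proposition \ref{propmean}}. Given $i$, choose $I$, $J$ and $Z$ as in the rank condition. By \eqref{rank}, the three matrices $B_j$ are invertible. H\"older's inequality and Proposition \ref{proplattice} with $d=4$ give
$$\int_{-T}^T\prod_{j\in J}N_{B_j}(\alpha)^{\frac16}d\alpha\le\prod_{j\in J}\Big(\int_{-T}^TN_{B_j}(\alpha)^{\frac12}d\alpha\Big)^{\frac13}\ll T^5(\log X)^{101}.$$
It remains to apply Lemma \ref{lemmapoint}, recalling that $i\in J$ and that $\|\lambda_j\|_{U^3}\le1$ for all $j$.\qed

\section{Major and minor arcs: the sieve model}

From now on, $f$ is as in Theorem \ref{theorem1}, and
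\begin{align}\label{rangeT}1\le T\le(\log X)^A.\end{align}
Let $w=\exp((\log X)^{1/10})$ and $W=\prod_{p<w}p$. All sequences below are restricted to $[1,X]$. We define
$$\Lambda_W(x)=\frac W{\phi(W)}1_{(x,W)=1}.$$
Leng \cite{Leng} proved that the von Mangoldt function $\Lambda$ satisfies
\begin{align}\label{leng}\|\Lambda-\Lambda_W\|_{U^3}\ll_C(\log X)^{-C}\ \ \textrm{ for every }\ C>0.\end{align}

We also use the fundamental lemma of the sieve (Lemma 6.3 in \cite{IK}). For $W'\mid W$ and $D\ge w$, it supplies real weights $\rho_m^\pm$ with $|\rho_m^\pm|\le1$, supported on the divisors $m\le D$ of $W'$, such that
\begin{align}\label{sieve1}\sum_{m\mid x}\rho_m^-\le1_{(x,W')=1}\le\sum_{m\mid x}\rho_m^+\end{align}
and
\begin{align}\label{sieve2}\sum_m\frac{\rho_m^\pm}m=\frac{\phi(W')}{W'}\Big(1+O\big(e^{-\log D/\log w}\big)\Big).\end{align}
Taking $W'=W$ and $D=D_0=\exp((\log X)^{1/2})$, we put
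$$\Lambda^+(x)=\frac W{\phi(W)}\sum_{m\mid x}\rho_m^+.$$
Finally, let $\vartheta(x)=\log x$ if $x$ is prime, and $\vartheta(x)=0$ otherwise. We write $S_\vartheta$, $S_W$ and $S^+$ for the sum \eqref{defS} with all the $\lambda_i$ equal to $\vartheta$, $\Lambda_W$ and $\Lambda^+$, respectively.

\begin{lemma}\label{lemmareplace}We have
\begin{align*}\int_{-T}^T\big(|S_\vartheta(\alpha)-S_W(\alpha)|+|S^+(\alpha)-S_W(\alpha)|\big)\,d\alpha\ll X^{s-2}(\log X)^{-A}.\end{align*}
\end{lemma}
\begin{proof}Put $\varpi=\Lambda^+-\Lambda_W$. By \eqref{sieve1} and \eqref{sieve2}, we have $0\le\varpi(x)\le\tau(x)\log X$ and
$$\sum_{x\le X}\varpi(x)\ll X\exp\big(-(\log X)^{2/5}\big).$$
Consequently, for every $C>0$,
$$\sum_{x\le X}\varpi(x)^2\le\Big(\sum_{x\le X}\varpi(x)\Big)^{\frac12}\Big(\sum_{x\le X}\varpi(x)^3\Big)^{\frac12}\ll_CX(\log X)^{-2C}.$$
The same bound holds for $\sum_{x\le X}(\Lambda(x)-\vartheta(x))^2$. Thus \eqref{U3L2} and \eqref{leng} give
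\begin{align}\label{smallU3}\|\vartheta-\Lambda_W\|_{U^3}+\|\Lambda^+-\Lambda_W\|_{U^3}\ll_C(\log X)^{-C}.\end{align}

The sequences $\vartheta$, $\Lambda_W$, $\Lambda^+$ and their differences all satisfy \eqref{normal} after division by $(\log X)^3$. Changing one variable at a time, we express each of $S_\vartheta-S_W$ and $S^+-S_W$ as a sum of $s$ sums \eqref{defS}, in each of which one weight is a difference occurring in \eqref{smallU3}. The lemma follows from Proposition \ref{propmean} and \eqref{rangeT} on taking $C$ large enough.
\end{proof}

For each symmetric rational matrix $R$ of denominator at most $P$, we define
$$\mathfrak M(R)=\{\alpha\in[-T,T]:\ |\alpha M-R|\le P/X^2\}.$$
These intervals are disjoint, since two distinct such matrices differ by at least $P^{-2}$ in some entry. Their union is the set of major arcs $\mathfrak M$, and the minor arcs are $\mathfrak m=[-T,T]\setminus\mathfrak M$. If $\mathfrak M(R)$ is nonempty then $|R|\ll T$, so the measure of $\mathfrak M$ is at most $P^{O(1)}X^{-2}$.

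\begin{lemma}\label{lemmaminor}We have
$$\int_{\mathfrak m}|S^+(\alpha)|\,d\alpha\ll X^{s-2}(\log X)^{-A}.$$
\end{lemma}
\begin{proof}On detecting the condition $m\mid x$ by additive characters, we write $\Lambda^+(x)$ as a linear combination of functions $e(\theta x)$, in which the moduli of the coefficients have sum at most $D_0\log X$. Lemma \ref{lemmaweyl} then gives
$$S^+(\alpha)\ll D_0^{2s}X^{\frac s2}N_{2M}(\alpha)^{\frac12}.$$
By Lemma \ref{lemmaapprox}, we have $N_{2M}(\alpha)\le X^s/L$ on $\mathfrak m$. Applying Proposition \ref{proplattice} with $d=s\ge8$, we obtain
$$\int_{\mathfrak m}|S^+(\alpha)|\,d\alpha\ll D_0^{2s}X^{\frac s2}\Big(\frac{X^s}L\Big)^{\frac12-\frac2s}\int_{-T}^TN_{2M}(\alpha)^{\frac2s}d\alpha\ll D_0^{3s}L^{-\frac14}X^{s-2}.$$
This suffices, in view of \eqref{defLP} and the value of $D_0$.
\end{proof}

We turn to the major arcs. Let $R$ be a symmetric rational matrix of denominator $q$. We define
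$$\chi_q(b)=\prod_{p\mid(q,W)}\frac p{p-1}1_{p\nmid b},\qquad G(R)=\frac1{q^s}\sum_{\bb\,(\mathrm{mod}\,q)}\chi_q(b_1)\cdots\chi_q(b_s)e(\bb^TR\bb).$$
Let $\Delta(R)$ be the index of $\{\bh\in\Z^s:R\bh\in\Z^s\}$ in $\Z^s$. The quotient group has exponent $q$, so $\Delta(R)\ge q$.

\begin{lemma}\label{lemmamajor}We have $G(R)\ll\Delta(R)^{-2/5}$. Moreover, for $\alpha\in\mathfrak M(R)$,
\begin{align*}S_W(\alpha)=X^sG(R)\,\mathcal K\big(X^2(\alpha M-R)\big)+O\Big(X^s\exp\big(-(\log X)^{4/5}\big)\Big).\end{align*}
\end{lemma}
\begin{proof}Since
$$\frac p{p-1}1_{p\nmid b}=1-\frac1{p-1}\sum_{a=1}^{p-1}e\Big(\frac{ab}p\Big),$$
the moduli of the Fourier coefficients of $\chi_q$ have sum at most $\tau(q)$. For any $\mathbf c\in\Z^s$, differencing gives
\begin{align*}\Big|\frac1{q^s}\sum_{\bb\,(\mathrm{mod}\,q)}e\Big(\bb^TR\bb+\frac{\mathbf c\cdot\bb}q\Big)\Big|^2&\le\frac1{q^s}\big|\{\bh\,(\mathrm{mod}\,q):2R\bh\in\Z^s\}\big|\le\frac{2^s}{\Delta(R)}.\end{align*}
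Hence $G(R)\ll\tau(q)^s\Delta(R)^{-1/2}$, and the first assertion follows.

For the second, we have $q\le P$. We apply \eqref{sieve1} and \eqref{sieve2} with $W'=W/(W,q)$ and $D=X^{1/2}$. Uniformly in $b$ and in $t\le X$, this gives
$$\sum_{\substack{x\le t\\x\equiv b\,(\mathrm{mod}\,q)}}\Lambda_W(x)=\frac{\chi_q(b)}qt+O\Big(X\exp\big(-\tfrac12(\log X)^{9/10}\big)\Big).$$
Now split $S_W(\alpha)$ into residue classes modulo $q$, on each of which $e(\bx^TR\bx)$ is constant. The remaining factor $e(\bx^T(\alpha M-R)\bx)$ has variation $O(P)$ in each variable. Partial summation in one variable at a time yields the stated main term, with an error at most $P^{O(1)}X^s\exp(-\frac12(\log X)^{9/10})$.
\end{proof}

The irrationality of $f$ enters only through the next lemma.

\begin{lemma}\label{lemmaheight}Let $\mathcal R$ be the set of $R\ne0$ for which $\mathfrak M(R)$ is nonempty. Then we have
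$$\sum_{R\in\mathcal R}|G(R)|\ll T^2H^{-\frac18}.$$
\end{lemma}
\begin{proof}We may suppose that $\mathcal R$ is nonempty. If $R=(r_{i,j})$ and $R'=(r'_{i,j})$ belong to $\mathcal R$, then $r_{i,j}r'_{k,l}-r_{k,l}r'_{i,j}$ is $O(TP/X^2)$ and has denominator at most $P^2$, so it vanishes. Thus there is an integer matrix $M_0$ with coprime entries such that every $R\in\mathcal R$ has the form
\begin{align}\label{formR}R=\frac aqM_0,\qquad q\ge1,\quad(a,q)=1,\quad1\le|a|\ll\frac{Tq}{H_0},\end{align}
where $H_0=|M_0|$. Since $|R|\ge1/P$, one of the matrices $\pm M_0/H_0$ lies within $2P^2/X^2$ of $M/|M|$. Therefore $H_0\ge H$ by \eqref{defH}, and $M_0$ is nonsingular.

Let $d_1\mid d_2\mid\cdots\mid d_s$ be the invariant factors of $M_0$, so that $d_1\cdots d_s\ll H_0^s$. For $R$ as in \eqref{formR}, we have $\Delta(R)=\prod_jq/(q,d_j)$. Hence
\begin{align}\label{threebounds}\Delta(R)\ge\Big(\frac q{(q,d_s)}\Big)^s,\qquad\Delta(R)\gg\Big(\frac q{H_0}\Big)^s,\qquad\Delta(R)\ge q\gg\frac{H_0}T.\end{align}
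Suppose that $\Delta(R)\le V$. The first inequality in \eqref{threebounds} leaves at most $\tau(d_s)V^{1/s}$ choices for $q$. The second, together with \eqref{formR}, leaves $O(TV^{1/s})$ choices for $a$. As $s\ge8$, there are $O(H_0^\varepsilon TV^{1/4})$ such matrices $R\in\mathcal R$.

We sum over dyadic ranges of $\Delta(R)$, using Lemma \ref{lemmamajor} and the third inequality in \eqref{threebounds}. This gives
$$\sum_{R\in\mathcal R}|G(R)|\ll H_0^\varepsilon T\sum_{\substack{V=2^k\\V\gg H_0/T}}V^{\frac14-\frac25}\ll H_0^\varepsilon T\Big(\frac T{H_0}\Big)^{\frac3{20}}\ll T^2H_0^{-\frac18},$$
and the lemma follows.
\end{proof}

\section{The Davenport--Heilbronn argument}

The results of Section 5 combine into a single estimate.

\begin{lemma}\label{lemmatotal}Suppose that \eqref{rangeT} holds. Then we have
\begin{align*}\int_{-T}^T\big|S_\vartheta(\alpha)-X^s\mathcal K(X^2\alpha M)\big|\,d\alpha\ll X^{s-2}\big(T^2H^{-\frac18}+(\log X)^{-A}\big).\end{align*}
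\end{lemma}
\begin{proof}By Lemma \ref{lemmareplace}, we may replace $S_\vartheta$ by $S_W$. Lemmas \ref{lemmareplace} and \ref{lemmaminor} show that the integral of $|S_W|$ over $\mathfrak m$ is $O(X^{s-2}(\log X)^{-A})$. The error term in Lemma \ref{lemmamajor} contributes no more than this, because $\mathfrak M$ has measure at most $P^{O(1)}X^{-2}$.

On $\mathfrak M(0)$, the main term in Lemma \ref{lemmamajor} is $X^s\mathcal K(X^2\alpha M)$. By Lemma \ref{lemmaint}, the integral of its modulus over $[-T,T]\setminus\mathfrak M(0)$ is $O(X^{s-2}/P)$. Finally, Lemmas \ref{lemmaint} and \ref{lemmaheight} show that the main terms on the other major arcs contribute at most
$$X^s\sum_{R\in\mathcal R}|G(R)|\int_{-\infty}^{\infty}\big|\mathcal K\big(X^2(\alpha M-R)\big)\big|\,d\alpha\ll X^{s-2}T^2H^{-\frac18}.$$
Adding these bounds, we obtain the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{theorem1}}. We choose
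$$T=\min\big(H^{\frac1{24}},(\log X)^A\big),$$
so that $T^2H^{-1/8}+(\log X)^{-A}\le2/T$. The construction of Beurling and Selberg (see \cite{Vaa}) provides continuous integrable functions $\kappa^\pm$, whose Fourier transforms are supported on $[-T,T]$, such that
\begin{align}\label{selberg}\kappa^-\le1_{(-\eta,\eta)}\le\kappa^+,\qquad\int_{-\infty}^{\infty}\big|\kappa^\pm(t)-1_{(-\eta,\eta)}(t)\big|\,dt=\frac1T.\end{align}
Let $\kappa$ be either of them, and note that $|\widehat\kappa|\le3$. Fourier inversion gives
$$\sum_{\bx}\vartheta(x_1)\cdots\vartheta(x_s)\kappa\big(f(\bx)-\xi\big)=\int_{-T}^T\widehat\kappa(\alpha)e(-\alpha\xi)S_\vartheta(\alpha)\,d\alpha$$
and
$$\int_{[0,X]^s}\kappa\big(f(\bx)-\xi\big)\,d\bx=\int_{-T}^T\widehat\kappa(\alpha)e(-\alpha\xi)X^s\mathcal K(X^2\alpha M)\,d\alpha.$$
By Lemma \ref{lemmatotal}, these two quantities differ by $O(X^{s-2}/T)$. By \eqref{density} and \eqref{selberg}, the second is $V_f(X;\xi,\eta)+O(X^{s-2}/T)$. Since $\nu_f(X;\xi,\eta)$ lies between the sums formed with $\kappa^-$ and $\kappa^+$, we conclude that
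$$\nu_f(X;\xi,\eta)=V_f(X;\xi,\eta)+O(X^{s-2}/T).$$
This is the assertion of the theorem.\qed

\vskip3mm

\noindent{\it Proof of Corollary \ref{corollary1}}. Fix $0<\eta\le1$ and $\bx_0\in(0,1)^s$. If $X\to\infty$ and $\xi/X^2\to f(\bx_0)$, then Theorem \ref{theorem1} and \eqref{density} give
\begin{align}\label{final}\nu_f(X;\xi,\eta)=\big(2\eta\,\mathfrak I_f(f(\bx_0))+o(1)\big)X^{s-2}.\end{align}
By \eqref{positive}, this is eventually positive.

If $f$ has no zero with positive coordinates, then it has constant sign on $(0,\infty)^s$, and its values at primes are not dense. Otherwise we may take $f(\bx_0)=0$, and \eqref{final} applies to every fixed $\xi$. This proves (i).

If $f$ is positive definite, we let $\xi\to\infty$ and take $X=\lfloor(\xi/f(\bx_0))^{1/2}\rfloor$. Then \eqref{final} shows that every sufficiently large $\xi$ lies within $\eta$ of a value of $f$ at primes. This proves (ii).\qed

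\end{document}
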